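# Overlapping resonances in delayed oscillator models of El Niño: a proof of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1994, Tziperman, Stone, Cane and Jarosh proposed, on numerical evidence, that a seasonally forced delayed oscillator becomes chaotic when its resonances with the annual cycle overlap. We prove that this happens in their model and in its one-delay version, the Ghil–Zaliapin–Thompson equation $h'(t)=-\tanh(\kappa h(t-\tau))+c\cos2\pi t$. For the latter we obtain a horseshoe, and solutions that switch between resonances in any prescribed order, at the standard coupling $\kappa=11$, with $c=2$ and $1.912\le\tau\le1.916$. For long delays, the sign of an explicit quantity decides between such chaos and an attracting invariant torus of slow oscillations. At strong coupling, the onset of chaos is exactly $c=1$.

## 1. Introduction

In 1994, Tziperman, Stone, Cane and Jarosh [15] and Jin, Neelin and Ghil [7] offered a deterministic explanation for the irregularity of El Niño. The ocean–atmosphere oscillator can lock to the annual cycle at many rational frequency ratios. When these resonances overlap, the system should jump chaotically among them. After a normalization, the model of [15] is

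$$h'(t)=aA(\kappa h(t-\xi\tau))-(1+a)A(\kappa h(t-\tau))+c\cos2\pi t. \tag{1}$$

Here $h$ is the thermocline depth anomaly, time is measured in years, $a\ge0$, $0<\xi<1$, and $\kappa,\tau,c>0$. The coupling $A$ is a saturating function, in general asymmetric. Ghil, Zaliapin and Thompson [6] singled out the special case

$$h'(t)=-\tanh(\kappa h(t-\tau))+c\cos2\pi t, \tag{2}$$

which is often studied with $\kappa=11$.

Both equations have been explored extensively by simulation and numerical continuation [6, 8, 9, 10]. The analytical work closest to ours replaces $\tanh$ by $\operatorname{sign}$. Fridman, Fridman and Shustin [5] studied slow oscillations of relay systems under a periodic disturbance weaker than the feedback. Ryan, Keane and Amann [13] analysed bifurcations under square-wave forcing. Bolduc-St-Aubin and Humphries [3] constructed one-year periodic solutions under sinusoidal forcing and determined their stability. To our knowledge, chaos has not been proved for (1) or (2) at any parameter values.

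We give such a proof. Theorem 7 treats (2) at explicit parameters. Theorem 8 gives a criterion for long delays, which is necessary and sufficient for slow oscillations apart from one borderline case. Theorem 9 locates the threshold in $c$. Theorem 10 treats (1), with positive feedback and asymmetric coupling, for long delays. Chaos is meant in the topological sense of Definition 1 below. We do not claim that the chaotic set is attracting, and Theorem 10 does not reach the delays used in [15].

The proofs rest on a loss of memory. While the feedback is saturated, a solution forgets almost everything except the season in which it will next cross zero. One-dimensional return maps were used to prove chaos for nearly piecewise constant feedback in [2], and, together with covering relations, for a periodically forced equation with maxima in [14]. Covering relations for delay equations are developed in [16]. The link between rotation intervals and overlapping resonances of circle maps is classical [4, 11]. What is new here is the circle map itself, which remains valid when $h$ changes sign several times in one transition, and the estimates that tie it to the smooth equations.

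Section 2 constructs this map and derives a criterion for chaos. Section 3 applies the criterion. The only numerical input is a few values of exponential and Bessel functions, and the estimates based on the latter are in the Appendix.

## 2. An associated circle map

### 2.1. Notation and the phase function

Put $\gamma=c/2\pi$, $P(t)=\gamma\sin2\pi t$ and $x=h-P$. Let $N_h(t)$ be the number of zeros of $x$ in $[0,t)$. Two zeros make one *cycle*, and the *mean period* of $h$ is $\lim_{t\to\infty}2t/N_h(t)$, when the limit exists. Let $\Pi$ be the one-year solution map on $C[-\tau,0]$.

**Definition 1.** Equation (1) or (2) is *chaotic*, with nonempty open resonance interval $\mathcal I\subset(0,\infty)$, if the following hold.

(a) There is a constant $N_0$ such that, for every sequence of pairs of positive integers $(M_i,n_i)$ with $M_i/n_i\in\mathcal I$, some solution satisfies
$$|N_h(M_1+\dots+M_i)-2(n_1+\dots+n_i)|\le N_0\quad\text{for all } i.$$
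If the sequence has period $k$, the solution can be chosen $(M_1+\dots+M_k)$-periodic.

(b) For some $M$, the map $\Pi^M$ has a compact forward invariant set on which it is semiconjugate to the full shift on two symbols. Each periodic sequence has a periodic preimage.

Thus all rational resonances in $\mathcal I$ coexist, solutions switch among them in any order, and $\Pi$ has positive topological entropy.

A *lift* is a continuous $f:\mathbb R\to\mathbb R$ with $f(\theta+1)=f(\theta)+1$. We use the following standard facts [1, Chapter 3]. A nondecreasing lift has a rotation number $\rho(f)$, which is continuous and monotone in $f$, and $|f^n(\theta)-\theta-n\rho(f)|\le1$. Moreover, $\rho(f)>p/q$ if and only if $f^q>\mathrm{id}+p$ everywhere, and likewise with both inequalities reversed. Every lift $f$ lies between the nondecreasing lifts
$$\underline f(\theta)=\min_{v\ge\theta}f(v),\qquad \overline f(\theta)=\max_{v\le\theta}f(v).$$

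Until Subsection 3.4 we consider (2). Define
$$Z(\theta)=\theta+\frac12\int_{\mathbb R}\big[\operatorname{sign}(t-\theta)-\tanh\kappa(t-\theta+P(t))\big]\,dt,\qquad f(\theta)=2Z(\theta)-\theta .$$
If $x(t)=t-\theta$, then $Z(\theta)$ is the effective time at which the feedback changes sign. Set
$$\omega=2\tau-\tfrac12,\qquad F=f+\omega,\qquad \rho_-(v)=\rho(\underline f+v),\qquad \rho_+(v)=\rho(\overline f+v).$$
Note that $f$ does not depend on $\tau$.

**Lemma 2.** *Let $\chi(u)=\frac\kappa2\operatorname{sech}^2\kappa u$. Then $Z'(\theta)=\int_{\mathbb R}\chi(t+P(t)-\theta)\,dt$, and $f$ is the real-analytic lift*
$$f(\theta)=\theta-\sum_{n\ge1}D_n\sin2\pi n\theta,\qquad D_n=(-1)^{n+1}\frac{2\pi J_n(nc)}{\kappa\sinh(\pi^2n/\kappa)},$$
*where $J_n$ is the Bessel function.*

*Proof.* Differentiation gives the formula for $Z'$. The $n$th Fourier coefficient of $Z'$ is therefore
$$\int_{\mathbb R}\chi(u)e^{2\pi inu}du\cdot\int_0^1e^{-2\pi in(t+P(t))}dt=\frac{\pi^2n/\kappa}{\sinh(\pi^2n/\kappa)}\,(-1)^nJ_n(nc).$$
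The mean of $Z'$ is $1$, and $Z(0)=0$ because $P$ is odd. Integrating gives the series. Its coefficients decay exponentially, since $|J_n|\le1$. ∎

### 2.2. Construction of the return map

Choose a margin $m>0$ and put
$$w=m+\gamma,\qquad \eta=2e^{-2\kappa m},\qquad \delta=\eta\Big(\tau+\frac1{2\kappa}\Big),\qquad b=2w+\delta .$$
We assume

**(H)** $\quad\delta\le m\quad$ and $\quad\tau>4\gamma+2m+2\delta$.

In particular, $\eta<1/2$ and $b<\tau$. Let $K$ be the compact convex set of $1$-Lipschitz functions $\varphi\in C[-\tau,0]$ with $\varphi\le-w=\varphi(0)$. A point $z=(\theta,\varphi)\in\mathbb R\times K$ *encodes* the solution with $x(s+u)=\varphi(u)$ for $u\in[-\tau,0]$, where $s=\theta-w$.

Write $y(u)=x(s+u)$, and let $\ell$ be the first $u>b$ with $y(u)=w$. Define
$$T(\theta,\varphi)=(\Theta,\Phi),\qquad \Theta=\theta+\ell-\tfrac12,\qquad \Phi(u)=-y(\ell+u).$$
If $h$ solves (2), then so does $-h(t+\frac12)$, and this is the solution encoded by $Tz$.

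**Lemma 3.** *Assume (H). Then $T$ is a continuous self-map of $\mathbb R\times K$ which commutes with $\theta\mapsto\theta+1$. We have $b+\tau<\ell\le b+2\tau$. The function $y$ has exactly one zero in $[0,\ell]$, and it lies in $(0,b)$. Moreover,*
$$F(\theta)-\delta\le\Theta(\theta,\varphi)\le F(\theta+\delta)+2\delta. \tag{3}$$

*Proof.* Put $G(u)=\tanh\kappa(y(u)+P(s+u))$, so that $y'(u)=-G(u-\tau)$ for $u>0$. If $\pm y(u)\ge w$, then $0\le1\mp G(u)\le\eta$. Hence on $[0,\tau]$
$$y(u)=u-w-r(u),\qquad r(u)=\int_{-\tau}^{u-\tau}(1+G),\qquad 0\le r\le\tau\eta<\delta,$$
and $y'\ge1-\eta$. So $y$ has one zero in $(0,b)$, and $y>w$ on $[b,\tau]$.

For $v\in[0,b]$ we obtain
$$\tanh\kappa(v-b+m)\le G(v)\le\tanh\kappa(v-m).$$
Since $\tanh$ is odd, it follows that $\int_0^VG\le b-2m$ for $V\in[0,b]$, and that $\int_0^bG\ge-(b-2m)$. By (H),
$$y(\tau+V)\ge\tau-w-\delta-(b-2m)>w\qquad(0\le V\le b),$$
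$$y(\tau+b)-w\le\tau+\delta-2m\le(1-\eta)\tau .$$
Thus $y>w$ on $[b,b+\tau]$. After that, $y'\le-(1-\eta)$ as long as $y\ge w$. This proves the bounds on $\ell$ and shows that $\Phi\in K$. As $y'(\ell)<0$, the map $T$ is continuous.

The identity $2w=y(\ell)-y(0)=-\int_{-\tau}^{\ell-\tau}G$ can be written as
$$\ell=2\tau-2w-r(\tau)+\int_0^b(1-G)+\int_b^{\ell-\tau}(1-G). \tag{4}$$
Both $r(\tau)$ and the last integral lie in $[0,\tau\eta]$.

For $e\in\{0,\delta\}$, put $G^e(u)=\tanh\kappa(u-w-e+P(s+u))$. Then $G^\delta\le G\le G^0$ on $[0,b]$. The definition of $Z$ gives
$$\int_0^b(1-G^e)=2\big(Z(\theta+e)-s\big)+\int_{-\infty}^0(1+G^e)-\int_b^\infty(1-G^e). \tag{5}$$
Each of the two tail integrals lies in $[0,\eta/2\kappa]$. Substituting into (4),
$$2\tau+2Z(\theta)-2\theta-\delta\le\ell\le2\tau+2Z(\theta+\delta)-2\theta+\delta,$$
which is (3). ∎

### 2.3. From rotation numbers to horseshoes

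**Lemma 4.** *Let $K$ be a compact convex set in a Banach space. Let $T=(\Theta,\Phi)$ be a continuous self-map of $\mathbb R\times K$ commuting with $\theta\mapsto\theta+1$. Suppose that $F^-(\theta)\le\Theta(\theta,\varphi)\le F^+(\theta)$ for two lifts $F^\pm$, and that*
$$\alpha_-:=\rho\big(\underline{F^+}\big)<\alpha_+:=\rho\big(\overline{F^-}\big).$$
*Let $(p_i,q_i)$ be integer pairs with $q_i\ge1$ and $p_i/q_i\in(\alpha_-,\alpha_+)$. Then there is $z\in[-3,0]\times K$ such that*
$$T^{q_1+\dots+q_i}z\in\big([-3,0]+p_1+\dots+p_i\big)\times K\quad\text{for all } i.$$
*If the sequence has period $k$, we can also require $T^{q_1+\dots+q_k}z=z+(p_1+\dots+p_k,0)$.*

*Proof.* Say that a compact interval $I$ *covers* $J$ if there are $u,v\in I$ with $F^+(u)\le\min J$ and $F^-(v)\ge\max J$. Put $L=\underline{F^+}$ and $U=\overline{F^-}$. The extrema defining $L(\theta)$ and $U(\theta)$ are attained within distance $1$ of $\theta$. Hence an interval $I$ of length at least $1$ covers every subinterval of $[L(\min I),U(\max I)]$.

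The intervals $I_j=[L^j(-3),U^j(0)]$ have length at least $1+j(\alpha_+-\alpha_-)$, so $I_j$ covers $I_{j+1}$. If $p/q\in(\alpha_-,\alpha_+)$, then $I_q\supset I_0+p$. This gives a chain of $q$ coverings from $I_0$ to $I_0+p$.

For a periodic sequence, concatenate translates of these chains over one period. We get a chain $J_0,\dots,J_N=J_0+p$, with points $u_j,v_j\in J_j$ witnessing each covering. For $(t_j,\varphi_j)_{0\le j<N}\in([0,1]\times K)^N$, put
$$\theta_j=u_j+t_j(v_j-u_j),\qquad \theta_N=\theta_0+p,\qquad e_j=\Theta(\theta_j,\varphi_j)-\theta_{j+1}.$$
Replace each $t_j$ by the point of $[0,1]$ nearest to $t_j-e_j$, and each $\varphi_{j+1}$ by $\Phi(\theta_j,\varphi_j)$, with indices modulo $N$. By Schauder's theorem, this map has a fixed point. Since $e_j\le0$ when $t_j=0$ and $e_j\ge0$ when $t_j=1$, all $e_j$ vanish at the fixed point. This is the required periodic orbit.

For an arbitrary sequence, repeat longer and longer initial blocks periodically and use the compactness of $[-3,0]\times K$. ∎

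**Proposition 5.** *If (H) holds and $\rho_-(\omega+3\delta)<\rho_+(\omega-\delta)$, then (2) is chaotic, with*
$$\mathcal I=\big(2\rho_-(\omega+3\delta)+1,\ 2\rho_+(\omega-\delta)+1\big).$$

*Proof.* Apply Lemma 4 with the bounds (3). Then $\alpha_+=\rho_+(\omega-\delta)$. Conjugation by the translation by $\delta$ gives $\alpha_-=\rho_-(\omega+3\delta)$. Also $2\alpha_-+1\ge2\tau>0$, since $\ell>\tau$.

The map $S=T^2+(1,0)$ advances the encoded solution by one cycle. With $(p_i,q_i)=(M_i-n_i,2n_i)$, Lemma 4 gives $z\in[-3,0]\times K$ such that
$$S^{n_1+\dots+n_i}z\in\big([-3,0]+M_1+\dots+M_i\big)\times K\quad\text{for all } i, \tag{6}$$
with periodicity for periodic sequences. By Lemma 3, each step of $S$ contains two zeros of $x$, and consecutive zeros are more than $\tau$ apart. Hence (a) holds with $N_0=1+(3+w)/\tau$.

For (b), choose $M$ and $n'<n''$ with $M/n',M/n''\in\mathcal I$ and $n''-n'>N_0$. Let $Y$ be the set of pairs $(z,\mathbf n)$ in $([-3,0]\times K)\times\{n',n''\}^{\mathbb N}$ that satisfy (6) with all $M_i=M$. This set is compact and projects onto $\{n',n''\}^{\mathbb N}$.

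Let $\Lambda$ be the compact set of restrictions to $[-\tau,0]$ of the solutions encoded by these $z$. The map $\Pi^M$ sends the restriction for $(z,\mathbf n)$ to the one for $S^{n_1}z-(M,0)$ and the shifted sequence. So $\Pi^M\Lambda\subset\Lambda$.

By (a), the number $N_h(M)$ determines $n_1$. Iterating, a point of $\Lambda$ determines all of $\mathbf n$. The resulting surjection $\Lambda\to\{n',n''\}^{\mathbb N}$ has a compact graph, so it is continuous. It is the required semiconjugacy. ∎

### 2.4. A fold forces resonances to overlap

We use the following theorem [12, Chapter IV, Theorem A]. *A $C^2$ circle map whose critical points are non-flat has no wandering interval.* A wandering interval is one whose forward images are pairwise disjoint and do not converge to a periodic orbit. The hypothesis holds for a nonconstant analytic map composed with a $C^2$ diffeomorphism. The next lemma is in the spirit of [4, 11].

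**Lemma 6.** *Let $g$ be a $C^2$ lift with non-flat critical points, and suppose that $g'<0$ somewhere. If $\alpha=\rho(\underline g)$ is irrational, then $\rho(\overline g)>\alpha$.*

*Proof.* The function $\psi(\theta)=\limsup_n(\underline g^{\,n}(\theta)-n\alpha)$ is nondecreasing. It satisfies $\psi(\theta+1)=\psi(\theta)+1$ and $\psi\circ\underline g=\psi+\alpha$. Its range is therefore dense, so $\psi$ is continuous.

Assume that $\rho(\overline g)=\alpha$. We know that $\psi\circ\overline g\ge\psi+\alpha$. Suppose this inequality is strict at $\theta_0$. It remains strict if we move $\theta_0$ to the right end of its level set of $\psi$. Then $\psi\circ\overline g\ge\psi+\alpha+e$ on some $[\theta_0,\theta_1]$, with $e>0$ and $\psi(\theta_0)<\psi(\theta_1)$.

The sequence $\psi(\overline g^{\,n}(0))-n\alpha$ is nondecreasing and bounded, so it converges. As $\alpha$ is irrational, $\psi(\overline g^{\,n}(0))$ visits $(\psi(\theta_0),\psi(\theta_1))$ modulo $1$ infinitely often. Each visit raises the convergent sequence by at least $e$, which is impossible.

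Thus $\psi\circ\overline g=\psi+\alpha$, and so $\psi\circ g=\psi+\alpha$. In particular, the circle map has no periodic points. On an interval where $g$ decreases, this identity forces $\psi$ to be constant. The forward images of that interval are then pairwise disjoint on the circle, contrary to the quoted theorem. ∎

## 3. Chaos in the two models

### 3.1. The standard coupling

**Theorem 7.** *Let $\kappa=11$, $c=2$ and $\tau-j/2\in[1.912,1.916]$ for an integer $j\ge0$. Then (2) is chaotic, and its resonance interval contains $(7+2j,\,7+2j+e)$ for some $e>0$. The same holds for all nearby $(\kappa,c,\tau)$.*

*Proof.* Take $m=0.315+j/4$. Then
$$\delta=2e^{-22m}(\tau+1/22)<0.0039,\qquad 4\gamma+2m+2\delta<1.9111+j/2<\tau,$$
so (H) holds. We show in the Appendix that
$$f(\tfrac13)<\tfrac13-0.344,\qquad \overline f(\theta)>\theta-0.318\quad\text{for all }\theta. \tag{7}$$
Now $\omega-3-j\in[0.324,0.332]$. Hence $\omega+3\delta<3+j+0.344$ and $\omega-\delta>3+j+0.318$. Together with (7), this gives
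$$\rho_-(\omega+3\delta)\le3+j<\rho_+(\omega-\delta),$$
and Proposition 5 applies. The inequalities in (H), in (7) and for $\omega$ hold strictly, so they persist under small changes of the parameters. ∎

### 3.2. A dichotomy for long delays

Put $\lambda(\kappa,c)=\min f'=2\min Z'-1$. In this subsection $m=\sqrt\tau$. Then (H) holds for large $\tau$, and $\delta\to0$ as $\tau\to\infty$.

**Theorem 8.** *Fix $\kappa,c>0$.*

*(i) If $\lambda<0$, there is a nonempty open interval $J$ such that (2) is chaotic for all large $\tau$ with $2\tau-\frac12\in J+\mathbb Z$.*

*(ii) If $\lambda>0$, then for all large $\tau$ the map $T$ on $(\mathbb R/\mathbb Z)\times K$ has an invariant Lipschitz circle which attracts every orbit. On this circle $T$ is a homeomorphism, so $T$ has zero topological entropy. Moreover, for each $\sigma>0$ and all $\tau\ge\tau_0(\kappa,c,\sigma)$, all solutions with $|h|\ge\sigma$ on some interval of length $\tau$ have the same mean period.*

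The chaotic solutions in (i) satisfy $|h|\ge\sqrt\tau$ on intervals of length $\tau$. So they belong to the class of slow oscillations for which (ii) excludes overlapping resonances.

*Proof.* (i) The function $\rho_-$ is continuous, and $\rho_\pm(v+1)=\rho_\pm(v)+1$. So $\rho_-(v_0)$ is irrational for some $v_0$. Lemma 6, applied to $f+v_0$, gives $\rho_-(v_0)<\rho_+(v_0)$. By continuity, Proposition 5 applies when $\omega$ is close to $v_0$ modulo $1$ and $\delta$ is small.

(ii) *Step 1: Lipschitz estimates.* Let $\Delta$ denote the difference between quantities computed for two points of $\mathbb R\times K$, and put $d=|\Delta\theta|+\|\Delta\varphi\|$. We write $C$ for constants depending on $\kappa,c$. We write $\varepsilon$ for quantities bounded by $C\tau^N\eta$ with a fixed $N$; these tend to zero faster than any power of $\tau$.

We have $|\Delta G|\le\kappa(|\Delta y|+c|\Delta\theta|)$. This bound gains a factor $2\eta$ where both values of $y$ are at least $w$, or both are at most $-w$. Hence $|\Delta y|=|\Delta r|\le\varepsilon d$ on $[0,\tau]$. Two further integrations over intervals of length $\tau$ give
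$$|\Delta y|\le C\tau^2|\Delta\theta|+\varepsilon d\quad\text{on }[0,3\tau]. \tag{8}$$

By (4) and (5), the error $E=\Theta-F(\theta)$ equals
$$-r(\tau)+\int_0^b(G^0-G)+\int_b^{\ell-\tau}(1-G)+\int_{-\infty}^0(1+G^0)-\int_b^\infty(1-G^0).$$
The first term and the two tails change by at most $\varepsilon d$. So does the second term, because
$$G^0(u)-G(u)=\kappa r(u)\int_0^1\operatorname{sech}^2\kappa\big(u-w+P(s+u)-vr(u)\big)\,dv,$$
with $r\le\varepsilon$ and $|\Delta r|\le\varepsilon d$. By (8), the third term changes by at most $\eta|\Delta\ell|+\varepsilon d$.

Since $|\Delta\ell|\le|\Delta E|+C|\Delta\theta|$, we conclude that $|\Delta E|\le\varepsilon d$. Also $\ell<3\tau$ and $|y'|\le1$, so (8) bounds $\Delta\Phi$. Altogether,
$$|\Delta\Theta-\Delta F|\le\varepsilon d,\qquad \|\Delta\Phi\|\le C\tau^2|\Delta\theta|+\varepsilon d. \tag{9}$$

*Step 2: the invariant circle.* Call a pair of points *horizontal* if $\|\Delta\varphi\|\le\tau^3|\Delta\theta|$. For large $\tau$, (9) has two consequences.

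- A horizontal pair with $\Delta\theta>0$ has $\Delta\Theta\ge\frac\lambda2\Delta\theta$, and its image is horizontal.
- A pair that is not horizontal has $\|\Delta\Phi\|\le\frac12\|\Delta\varphi\|$.

The set $\Gamma=\bigcap_nT^n(\mathbb R\times K)$ is compact modulo $1$, satisfies $T\Gamma=\Gamma$, and attracts every orbit. If a pair in $\Gamma$ were not horizontal, none of its preimage pairs would be. This would give $\|\Delta\varphi\|\le2^{-n}\operatorname{diam}K$ for all $n$, a contradiction. So $\Gamma$ is a Lipschitz graph.

For fixed $\varphi$, the first coordinate of $T^n(\cdot,\varphi)$ is a lift and hence is onto. By compactness, $\Gamma$ projects onto $\mathbb R$. On $\Gamma$ the map $T$ is strictly increasing, so it induces a circle homeomorphism. Let $\alpha$ be its rotation number.

For every $n$, the displacement of $\theta$ under $T^n$ is within $2$ of $n\alpha$ in a neighbourhood of $\Gamma$. Every orbit therefore has mean displacement $\alpha$. By Lemma 3, every encoded solution has mean period $2\alpha+1$.

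*Step 3: entering the section.* By symmetry, suppose that $h\le-\sigma$ on $[t_0-\tau,t_0]$. Put $\beta=\tanh\kappa\sigma$ and $B=w+\sigma+\gamma=O(\sqrt\tau)$. While $h\le-\sigma$, we have $x'\ge\beta$, so there is a first $t_1\ge t_0$ with $h(t_1)=-\sigma$.

Now $x'\ge\beta$ on $[t_1,t_1+\tau]$, and $|x'|\le1$ after $t_0$. Hence $x\ge w$ on
$$[\,t_1+B/\beta,\ t_1+\tau+\beta\tau-B\,].$$
For large $\tau$, this interval is longer than $\tau$. After it, $x'\le-(1-\eta)$ until $x$ returns to $w$. From that moment, $-h(t+\frac12)$ is encoded by a point of $\mathbb R\times K$, and Step 2 applies. ∎

### 3.3. The forcing threshold

For $c>1$, put $V(c)=\arccos(-1/c)+\sqrt{c^2-1}$. This function increases from $\pi$ to $\infty$. Let $c_*\approx4.603$ be the root of $V(c)=2\pi$.

**Theorem 9.** *If $c\in(0,1]\cup[c_*,5.8]\cup[15,\infty)$, then $\lambda(\kappa,c)>0$ for every $\kappa>0$. If $1<c<c_*$ or $c=7$, then $\lambda(\kappa,c)<0$ for all large $\kappa$.*

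So the onset is at $c=1$, where the forcing matches the saturated feedback. The chaotic range of amplitudes is bounded, and it is not an interval.

*Proof.* By Lemma 2, $Z'=\chi*\nu$, where $\nu$ is the locally integrable periodic function
$$\nu(\theta)=\sum_{y:\ y+c\sin y=2\pi\theta}\frac1{|1+c\cos y|}.$$
The kernel $\chi$ is a positive probability density. So $\lambda>0$ if $\nu>\frac12$ almost everywhere. If $\nu$ is continuous and less than $\frac12$ at some point, then $\lambda<0$ for large $\kappa$.

For $c\le1$, we have $\nu>\frac12$ except at isolated points.

Let $c>1$. The decreasing branches of $y+c\sin y$ map onto the intervals $[2\pi-V,V]+2\pi j$, $j\in\mathbb Z$. If $c<c_*$, these miss $0$. Then $\nu$ is continuous at $0$, and $\nu(0)=1/(1+c)<\frac12$.

A regular value is taken on $n\ge\lfloor V/\pi\rfloor-1$ decreasing branches and on $n+1$ increasing ones. At such a value,
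$$\nu\ge\frac{n+1}{c+1}+\frac n{c-1},$$
and the right side exceeds $\frac12$ when $c+1/c<4n+2$. For $c_*\le c\le5.8$, we have $n\ge1$ and $c+1/c<6$. For $c\ge15$, the bound $V\ge c+\pi/2$ gives $n\ge4$ and $c<(n+\frac32)\pi$. These imply $c+1/c<4n+2$.

Finally, let $c=7$ and $\theta=\frac12$. The roots are $y=\pi$ and $y=\pi\pm u$, where $u=7\sin u$ and $\pi/2<u<\pi$. All three are simple, and
$$\nu(\tfrac12)=\frac16+\frac2{1+\sqrt{49-u^2}}<\frac16+\frac27<\frac12 .\qquad ∎$$

### 3.4. Positive feedback and asymmetric coupling

We return to (1). We assume that $A\in C^2$ is nondecreasing, that $A(\pm\infty)=\pm A_\pm$ with $A_\pm>0$, and that $A'$ and $A''$ decay exponentially. An example is $A(u)=A_\pm\tanh(u/A_\pm)$ for $\pm u\ge0$.

**Theorem 10.** *Let $a\ge0$, $0<\xi<1$ and $A_-<c<A_+$. For every sufficiently large $\kappa$, equation (1) is chaotic for an unbounded open set of delays $\tau$.*

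*Proof.* *Step 1: the return map.* Fix $\kappa$ and take $m=\sqrt\tau$, $w=m+\gamma$. Define $K$ as before, but with Lipschitz constant $(1+2a)A_+$. A point $(\theta,\varphi)$ now prescribes $x$ on $[s-\tau,s]$, where $s=\theta-w/A_-$. Put
$$y(u)=x(s+u),\qquad G(u)=A(\kappa h(s+u)),\qquad b=3w/A_- .$$
Where $\pm y\ge w$, we have $G=\pm A_\pm+O(\eta)$, now with $\eta=e^{-\sqrt\tau/C}$ for some constant $C$. All estimates below are uniform in $(\theta,\varphi)$ as $\tau\to\infty$.

On $[0,\xi\tau]$ we have $y'=A_-+O(\eta)$. On $[\xi\tau,\tau]$ we have $y'\ge A_--O(\eta)$, because $A\ge-A_-$. Since $b=O(\sqrt\tau)$ and $y'$ is bounded, it follows that $y>w$ on $[b,b+\tau]$. After that, $y'=-A_++O(\eta)$ as long as $y\ge w$. So $y$ returns to $w$ transversally at a time $\ell>b+\tau$ with $\ell=O(\tau)$. It has exactly one zero in $[0,\ell]$, and this zero lies in $(0,b)$.

Let $A_\infty(t)=\pm A_\pm$ for $\pm t>0$, and define
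$$Z_1(\theta)=\theta+\frac1{A_++A_-}\int_{\mathbb R}\Big[A_\infty(t-\theta)-A\big(\kappa(A_-(t-\theta)+P(t))\big)\Big]dt .$$
On $[0,b]$ we have $y(u)=A_-u-w+O(\tau\eta)$. On $[-\tau,0]$ and $[b,\ell]$, the function $G$ is within $O(\eta)$ of its limits. Put $\zeta=Z_1(\theta)-s$. For each delay $\tau'\in\{\xi\tau,\tau\}$ we get
$$\int_{-\tau'}^{\ell-\tau'}G=-A_-(\zeta+\tau')+A_+(\ell-\tau'-\zeta)+o(1).$$
With $\bar\tau=(1+a-a\xi)\tau$, integrating (1) over $[s,s+\ell]$ gives
$$2w=A_-(\zeta+\bar\tau)-A_+(\ell-\bar\tau-\zeta)+o(1).$$
Put $\mu=A_-/A_+$. The next phase $\theta'=s+\ell+w/A_+$ is therefore
$$\theta'=f_1(\theta)+(1+\mu)\bar\tau+o(1),\qquad f_1=(1+\mu)Z_1-\mu\,\mathrm{id}.$$

The same argument applies to $-h$. It replaces $A(u)$ by $-A(-u)$ and $P$ by $-P$, and it exchanges $A_+$ and $A_-$. This yields $Z_2$ and $f_2=(1+\mu^{-1})Z_2-\mu^{-1}\mathrm{id}$.

Composing the two half-cycles gives a continuous self-map $S$ of $\mathbb R\times K$ which advances solutions by one cycle. Its first coordinate is $F_\tau(\theta)+o(1)$, where
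$$F_\tau(\theta)=f_2\big(f_1(\theta)+(1+\mu)\bar\tau\big)+(1+\mu^{-1})\bar\tau .$$

*Step 2: the fold.* As in Theorem 9, $Z_i'$ is the convolution of a probability density with a function $\nu_i$. The density is a rescaled or reflected copy of $A'$, and it concentrates at $0$ as $\kappa\to\infty$. The function $\nu_1$ is the density of the image of Lebesgue measure under $t+P(t)/A_-$, and $\nu_2$ is the one for $t-P(t)/A_+$.

We have $\nu_1\ge A_-/(A_-+c)$. Since $c<A_+$, this gives $f_1'>0$, and $f_1$ is a $C^2$ diffeomorphism.

The inequality $c<A_+$ also makes $\nu_2$ analytic, and hence $f_2$ is analytic. The minimum of $\nu_2$ is $A_+/(A_++c)$. This is less than $A_+/(A_++A_-)$, since $c>A_-$. So for large $\kappa$ we have $f_2'<0$ somewhere.

*Step 3: conclusion.* The number $\rho(\underline{F_\tau})$ is continuous and unbounded in $\tau$, so it is irrational at some $\tau_*$. By Lemma 6, $\rho(\underline{F_{\tau_*}})<\rho(\overline{F_{\tau_*}})$.

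By continuity, there is $e>0$ such that
$$\rho(\underline{F_\tau}+e)<\rho(\overline{F_\tau}-e)$$
whenever the vector $\big((1+\mu)\bar\tau,(1+\mu^{-1})\bar\tau\big)$ is within distance less than $e$, modulo $\mathbb Z^2$, of its value at $\tau_*$. Such $\tau$ form an open set, which is unbounded because linear flows on the torus are recurrent.

For large $\tau$ in this set, Lemma 4 applies to $S$ with $F^\pm=F_\tau\pm e$, and it gives (6). Each step of $S$ contains two zeros of $x$, and consecutive zeros are more than $\tau$ apart. The rest of the proof of Proposition 5 therefore applies, with $N_0=1+(3+w/A_-)/\tau$. ∎

## Appendix

We prove (7). Let $\kappa=11$, $c=2$ and $D(\theta)=\theta-f(\theta)=\sum_nD_n\sin2\pi n\theta$. Lemma 2 gives the following values, with each $D_n$ accurate to $10^{-5}$.

| $n$ | $J_n(2n)$ | $\sinh(n\pi^2/11)$ | $D_n$ |
|---|---|---|---|
| 1 | 0.576725 | 1.02256 | 0.32216 |
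| 2 | 0.364128 | 2.92505 | −0.07111 |
| 3 | 0.114768 | 7.3446 | 0.00893 |
| 4 | −0.105357 | 18.084 | 0.00333 |
| 5 | −0.234062 | 44.385 | −0.00301 |
| 6 | −0.243725 | 108.88 | 0.00128 |
| 7 | −0.150805 | 267.07 | −0.00032 |

We have $\sinh(8\pi^2/11)>655$ and $e^{-\pi^2/11}<0.408$. Since $|J_n|\le1$,
$$\sum_{n\ge8}|D_n|\le\frac{2\pi/11}{655\,(1-0.408)}<0.0015 .$$
Consequently,
$$D(\tfrac13)\ge\tfrac{\sqrt3}2(D_1-D_2+D_4-D_5+D_7)-0.0015>0.344,$$
which is the first inequality in (7).

Similarly,
$$D(\tfrac14)\ge D_1-D_3+D_5-D_7-0.0015>0.308 .$$
As $D$ is odd, $f(-\frac14)>0.058$. For $\theta\in[-\frac14,\frac38]$, this gives
$$\overline f(\theta)-\theta>0.058-0.375>-0.318 .$$
For $\theta\in[\frac38,\frac34]$, we have $\sin2\pi\theta\le\sqrt2/2$, so
$$\theta-\overline f(\theta)\le D(\theta)\le\tfrac{\sqrt2}2D_1+\sum_{n=2}^7|D_n|+0.0015<0.318 .$$
The two intervals cover a full period, which proves (7). ∎
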